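\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\pair}[1]{\langle#1\rangle}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the dichotomy for DC fields]{A short proof of the dichotomy for definably complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fornasiero and Hieronymi proved that a definably complete field defines a discrete subring as soon as some definable discrete set has a somewhere dense image under a definable function. We give a short proof of this theorem directly from the definition of definable completeness.
\end{abstract}

\maketitle

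\section{Introduction}

Consider an ordered field $\pair{K,<,+,\cdot}$ together with an expansion $\K$ of it. Following Miller \cite{ivp}, call $\K$ \textbf{definably complete} when the least upper bound axiom holds for those subsets of $K$ that are definable in $\K$. Topological terms refer to the order topology and its powers, and a subring always contains~$1$.

Our purpose is to give a short and self-contained proof of the following theorem of Fornasiero and Hieronymi \cite[Theorem A]{FH}.

\begin{thmA}
If $\K$ is definably complete, then exactly one of the following holds:
\begin{itemize}
\item[(I)] whenever $D\subseteq K^n$ is definable and discrete and $f:K^n\to K$ is definable, the set $f(D)$ is nowhere dense;
\item[(II)] some discrete subring of $K$ is definable in $\K$.
\end{itemize}
\end{thmA}

The theorem originates in work of Hieronymi on the real field \cite{discrete} and its subfields \cite{countable}. The only proof of the general case that we know of is the one in \cite{FH}, and we keep two of its ideas. The first, due to Hieronymi and Tychonievich \cite{group}, is a way of coding sets. The best approximations of one parameter select a set of stages, and at each of these stages the position of a second parameter between its two neighbors gives a number. The second is to obtain the integers as limits of approximate integers. This goes back to Miller's asymptotic extraction \cite{proj} and to \cite[Lemma 1]{countable}.

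\medskip

\noindent Most of the work in \cite{FH} goes into carrying out these ideas in a setting where sequences cannot be built by recursion. Three changes make that work unnecessary.
\begin{itemize}
\item[(1)] We aim only for a definable set $N\subseteq K_{\geq 0}$ with $N=\{0\}\cup(N+1)$. This equation already implies discreteness and induction. The approximating sets therefore need not be shown to be closed, discrete or listed in increasing order, and the theory of natural fragments in \cite[\S3]{FH} is not needed.
\item[(2)] The definition of $N$ asks for a whole interval of second parameters. To pass from $x$ to $x+1$ we just shrink that interval. This replaces the perturbation lemmas in \cite[\S\S3--4]{FH}. Moreover, no parameter has to be chosen outside $f(D)$. So, unlike \cite{FH}, we do not use the main theorem of Fornasiero \cite{enum}, by which $f(D)$ has empty interior.
\item[(3)] We allow many points of $f(D)$ to appear at the same stage. We can then work with $D$ as it is given, and avoid the reduction to closed discrete subsets of $K_{\geq 0}$ that \cite{FH} also takes from \cite{enum}.
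\end{itemize}
No result from the literature is used below. All citations serve only to give credit.

\subsection*{Notation} From now on $\K$ is definably complete, and ``definable'' allows parameters. An \textbf{interval} is a set $(l,r)$ with $l<r$ in $K$. We write $\norm{\cdot}$ for the maximum norm on $K^n$. A point $x\in K$ is \textbf{within $\eps$} of a set $Y\subseteq K$ if $|x-y|<\eps$ for some $y\in Y$. The letters $\eps$ and $\delta$ range over $K_{>0}$.

\section{Facts about discrete sets}

We first write $f(D)$ as an increasing union of sets that behave like finite ones. The following lemma is a special case of \cite[Lemma 2.22]{local}, and it has a quick direct proof.

\begin{lem}\label{min}
Let $P\subseteq K^n$ be non-empty, bounded and definable, with $\norm{p-q}\geq\delta$ for all distinct $p,q\in P$. Then every definable function $g:P\to K$ attains a minimum.
\end{lem}

\begin{proof}
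Call a definable set $E\subseteq P$ \emph{low} if for every $p\in P$ there is $e\in E$ with $g(e)\leq g(p)$. Then $P$ is low and $\emptyset$ is not. A union of two definable subsets of $P$ is low if and only if one of the two is low.

Let $E$ be low and $1\leq i\leq n$. The set of $u\in K$ for which $\{e\in E: e_i\geq u\}$ is low is definable, non-empty, downward closed and bounded above. Let $\sigma$ be its supremum. Then $\{e\in E:e_i\geq\sigma-\delta/2\}$ is low and $\{e\in E:e_i\geq\sigma+\delta/2\}$ is not. Hence
\[
\{e\in E \ :\ \sigma-\delta/2\leq e_i<\sigma+\delta/2\}
\]
is low. Starting from $P$, do this for $i=1,\dots,n$ in turn. We obtain a low set in which any two points have distance less than $\delta$. It consists of a single point, and $g$ is minimal there.
\end{proof}

The exhaustion of $D$ used in the next proof appears for $n=1$ in \cite[\S3]{countable}, where the idea is attributed to Fornasiero.

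\begin{lem}\label{stages}
Let $D\subseteq K^n$ be definable and discrete, and let $f:K^n\to K$ be definable. Then $f(D)$ is the union of a definable increasing family $(A_t:t\in K)$ such that for every definable $X\subseteq K$:
\begin{itemize}
\item[(i)] if $X$ meets $A_t$, then $X\cap A_t$ has a least element;
\item[(ii)] if $X$ meets $f(D)$, then there is a least $t$ such that $X$ meets $A_t$.
\end{itemize}
\end{lem}

\begin{proof}
For $d\in D$ put
\[
h(d):=\sup\Bigl(\{1,\norm{d}\}\cup\bigl\{\norm{d-e}^{-1}: e\in D\setminus\{d\}\bigr\}\Bigr).
\]
The supremum exists because $d$ is isolated in $D$. Let $D_t:=\{d\in D:h(d)\leq t\}$ and $A_t:=f(D_t)$. This is a definable increasing family with union $f(D)$.

Suppose that $X$ meets $A_t$. Then $t\geq1$, and Lemma~\ref{min} applies to $P:=D_t\cap f^{-1}(X)$ with $\delta=1/t$. The minimum of $f$ on $P$ is the least element of $X\cap A_t$. The minimum of $h$ on $P$ is also its minimum on $D\cap f^{-1}(X)$, and so it is the least $s$ such that $X$ meets $A_s$.
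\end{proof}

\section{Discrete subrings and ladders}

The subring will come from the following criterion. The step from induction to the ring operations is the usual one, as in \cite[\S3]{FH}.

\begin{prop}\label{ring}
Let $N\subseteq K_{\geq0}$ be definable with $N=\{0\}\cup(N+1)$. Then $Z:=N\cup-N$ is a discrete subring of $K$.
\end{prop}

\begin{proof}
We first prove induction: if $S\subseteq N$ is definable, $0\in S$ and $S+1\subseteq S$, then $S=N$. Otherwise pick $x\in N\setminus S$ with $x-1<\inf(N\setminus S)$. Since $x\neq0$, we have $x-1\in N$. Thus $x-1\in S$, and so $x\in S$, a contradiction.

The equation for $N$ gives $Z+1\subseteq Z$. Induction applied to $\{m\in N: Z+m\subseteq Z\}$ yields $Z+N\subseteq Z$. As $Z=-Z$, it follows that $Z$ is an additive group. Induction applied to $\{m\in N:mZ\subseteq Z\}$ now shows that $Z$ is closed under multiplication. Finally, $1$ is the least positive element of the group $Z$, so $Z$ is discrete.
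\end{proof}

The next definition is an approximate form of the inclusion $N\subseteq\{0\}\cup(N+1)$.

\begin{defn}
A set $Y\subseteq K$ is an \textbf{$\eps$-ladder for $x\in K$} if every element of $Y\cup\{x\}$ is within $\eps$ of $\{0\}\cup(Y+1)$.
\end{defn}

\noindent Note that the condition gets weaker as $\eps$ grows, and that $\emptyset$ is an $\eps$-ladder for~$0$.

\begin{lem}\label{ladder}
Let $Y$ be an $\eps$-ladder for $x$.
\begin{itemize}
\item[(i)] If $x\geq\eps$, then $Y$ is a $2\eps$-ladder for $x-1$.
\item[(ii)] If $|y-x|<\eps$, then $Y\cup\{y\}$ is a $2\eps$-ladder for $x+1$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), $x$ is not within $\eps$ of $\{0\}$, so it is within $\eps$ of $Y+1$. Hence $x-1$ is within $\eps$ of $Y$, and thus within $2\eps$ of $\{0\}\cup(Y+1)$. In (ii), $y$ is within $2\eps$ of $\{0\}\cup(Y+1)$, and $x+1$ is within $\eps$ of $\{y+1\}$.
\end{proof}

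\section{Entry times and the proof of Theorem A}

Suppose that (I) fails. Fix a definable discrete $D\subseteq K^n$ and a definable $f:K^n\to K$ such that $f(D)$ is somewhere dense. Composing $f$ with an affine map, we arrange that
\[
Q:=f(D)\cap[0,1)
\]
contains $0$ and is dense in $[0,1)$. Let $(A_t:t\in K)$ be given by Lemma~\ref{stages}.

\begin{defn}
Let $X\subseteq K$ be a definable set that meets $f(D)$. The \textbf{entry time} $\tau(X)$ is the least $t$ such that $X$ meets $A_t$. For $a\in Q$ put
\[
T_a:=\bigl\{\tau([z,a]) \ :\ 0<z\leq a\bigr\}.
\]
\end{defn}

\noindent The family $(T_a:a\in Q)$ is definable, and $T_0=\emptyset$. The set $T_a$ plays the role of the set of best approximations of $a$ from the left in \cite{group,FH}. All we need to know about it is that it can be enlarged by exactly one, arbitrarily late, time.

\begin{lem}\label{time}
For all $a\in Q$ and $u\in K$ there are $a'\in Q$ and $s>u$ such that $T_{a'}=T_a\cup\{s\}$.
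\end{lem}

\begin{proof}
Increasing $u$, we may assume that $a\in A_u$. By Lemma~\ref{stages}(i) there is an interval $I=(a,c)\subseteq(0,1)$ disjoint from $A_u$. By density $I$ meets $f(D)$. Let $s:=\tau(I)$, so that $s>u$, and pick $a'\in I\cap A_s$.

If $0<z\leq a$, then $[z,a]$ meets $A_u$ while $(a,a']$ does not, so $\tau([z,a'])=\tau([z,a])$. If $a<z\leq a'$, then $a'\in[z,a']\subseteq I$, so $\tau([z,a'])=s$.
\end{proof}

We now use a second parameter to turn times into numbers. A \textbf{gap} of $A_s$ is an interval that is disjoint from $A_s$ and has both endpoints in $A_s$. Distinct gaps of $A_s$ are disjoint. For $a\in Q$ and $b\in(0,1)$ put
\[
Y_{a,b}:=\Bigl\{\frac{b-l}{r-b} \ :\ l<b<r \text{ and $(l,r)$ is a gap of $A_s$ for some $s\in T_a$}\Bigr\}.
\]

\begin{defn}
An \textbf{$\eps$-witness for $x\in K$} is a pair $\pair{a,J}$, where $a\in Q$ and $J\subseteq(0,1)$ is an interval, such that $Y_{a,b}$ is an $\eps$-ladder for $x$ for every $b\in J$. Let $N$ be the set of all $x\in K$ that have an $\eps$-witness for every $\eps$.
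\end{defn}

\noindent The set $N$ is definable, because the sets $Y_{a,b}$ form a definable family and an interval is given by its two endpoints.

\begin{thm}\label{main}
$N\subseteq K_{\geq0}$ and $N=\{0\}\cup(N+1)$.
\end{thm}

\begin{proof}
Each $Y_{a,b}$ is contained in $K_{>0}$. So if $x\in N$, then $x>-\eps$ for every $\eps$, and thus $x\geq0$. Since $Y_{0,b}=\emptyset$ for all $b$, we have $0\in N$.

Let $x\in N$ with $x>0$. For $\eps\leq x$, an $\eps$-witness for $x$ is a $2\eps$-witness for $x-1$ by Lemma~\ref{ladder}(i). Hence $x-1\in N$.

It remains to show that $x+1\in N$ whenever $x\in N$. Given $\eps$, let $\pair{a,J}$ be an $\eps$-witness for $x$. Choose $l<q$ in $J\cap Q$, and then $u$ such that $l,q\in A_u$. By Lemma~\ref{time} there are $a'\in Q$ and $s>u$ with $T_{a'}=T_a\cup\{s\}$. By Lemma~\ref{stages}(i) the set $(l,q]\cap A_s$ has a least element $r$. Then $(l,r)$ is a gap of $A_s$ contained in $J$. The map
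\[
\rho(b):=\frac{b-l}{r-b}
\]
is an increasing bijection from $(l,r)$ onto $K_{>0}$. As $x\geq0$, the set $J':=\rho^{-1}\bigl((x,x+\eps)\bigr)$ is a subinterval of $J$. For every $b\in J'$ we have
\[
Y_{a',b}=Y_{a,b}\cup\{\rho(b)\},
\]
where $Y_{a,b}$ is an $\eps$-ladder for $x$ and $|\rho(b)-x|<\eps$. By Lemma~\ref{ladder}(ii), $\pair{a',J'}$ is a $2\eps$-witness for $x+1$. Since $\eps$ was arbitrary, $x+1\in N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If (I) fails, then (II) holds by Theorem~\ref{main} and Proposition~\ref{ring}.

To see that the two cases exclude each other, let $Z$ be a definable discrete subring. Since $Z+1=Z$, the set $Z$ has neither a supremum nor an infimum, and so it is unbounded in both directions. Given $x\in K$ and a positive $k\in Z$, choose $m\in Z$ with $m\leq kx$ and $m+1>\sup\{z\in Z:z\leq kx\}$. Then $kx<m+1$, and so $|x-m/k|<1/k$. Thus division, extended by $0$ where it is undefined, maps the discrete set $Z^2$ onto a dense subset of $K$. Hence (I) fails.
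\end{proof}

\end{document}
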